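\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{definition}{{\bf Definition}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{remark}{{\bf Remark}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HT}{\widehat{S}_{\boldsymbol{\pi}}}
\newcommand{\HP}{\widehat{S}_{\mathbf{p}}}

\begin{document}

\title{Exponential inequalities with the exact variance in survey sampling:\\ conditional Poisson and strongly Rayleigh schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, under rejective sampling, the Horvitz-Thompson estimator satisfies Bennett's inequality with its exact variance and with constant $1$, for every population size, sample size and choice of weights. More precisely, its Laplace transform is dominated by that of a compound Poisson law built from the terms of the Sen-Yates-Grundy variance formula. We then insert the missing factor in Bennett's bound and show that the result is optimal: given the variance and the range of the weighted values, the largest possible deviation probability at a lattice point of the corresponding Poisson law lies between the Poisson tail and $4.2$ times that tail, and is asymptotically equal to it for large standardized deviations. These results hold for all strongly Rayleigh schemes, including Rao-Sampford and determinantal sampling. They strengthen the inequalities of Bertail and Cl\'emen\c{c}on, which involve an asymptotic variance, unspecified constants and a bias correction.
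\\
\textbf{AMS subject classification:} 60E15, 62D05.\\
\textbf{Keywords and phrases:} Bennett inequality; rejective sampling; Horvitz-Thompson estimator; strongly Rayleigh measure; Esscher transformation; missing factor
\end{abstract}

\section{Introduction}

The tails of a sum of bounded independent variables are well understood in terms of its variance. Bennett's inequality \cite{Bennett} bounds them by the Chernoff bound of a Poisson law, and the polynomial factor lost by Chernoff's method can be restored, see \cite{Talagrand} and \cite{Bentkus}. Less is known for the Horvitz-Thompson estimator \cite{HT} of a total when the sample has a fixed size. Fixing the size can reduce the variance considerably, and a tail bound should reflect this. Simple sampling without replacement (\textsc{SWOR}) is treated in \cite{Hoeffding}, \cite{Serfling}, \cite{BM}, \cite{GW} and \cite{Barber}. For unequal probabilities, the bounds obtained from negative association or from martingales (see \cite{BC19}, \cite{PP}, \cite{CG} and \cite{FH}) do not involve the variance of the estimator. The closest earlier work is that of Bertail and Cl\'emen\c{c}on \cite{BC16,BC19}, who state Bennett and Bernstein bounds for rejective sampling in terms of the asymptotic variance of H\'ajek \cite{Hajek}. The main bound of \cite{BC16} has an unspecified constant, requires the variance of the underlying Poisson sample size to be large, and concerns a biased version of the estimator.

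Rejective schemes are strongly Rayleigh in the sense of \cite{BBL}, and some results involving the true variance are known in that class. The number of sampled units in a given set is distributed as a sum of independent Bernoulli variables (see \cite{Liggett}), which settles the case of weighted values in $\{0,1\}$. Linear statistics with nonnegative integer coefficients have a generating function with no zero in a sector \cite{GLP}, which gives cumulant bounds and hence Bernstein-type bounds up to large universal constants, see \cite{MS} and \cite{HST}. For determinantal processes, bounds with a universal constant in the exponent are proved in \cite{BD} and \cite{BGST}.

The purpose of this article is to remove these losses. We show that Bennett's inequality holds with the exact variance and constant $1$ for every strongly Rayleigh scheme. The proof moves the weighted values to a common level and controls the inclusion probabilities along the way by a convexity property of the generating polynomial. We then determine the worst possible tail, by combining the Esscher transformation, as in \cite{Talagrand} and \cite{BC16}, with a bound on the characteristic function and an extremal function of Graham and Vaaler \cite{GV}. The same tools give an explicit and unrestricted form of the main theorem of \cite{BC16}.

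Section \ref{sec:background} sets out the notation and the schemes considered. Two consequences of the strong Rayleigh property are derived in section \ref{sec:prelim}. The main results are stated and proved in section \ref{sec:main}, and section \ref{sec:ext} describes other schemes to which they apply, including schemes of random size. Section \ref{sec:concl} says what remains open. Technical proofs are in the Appendix.

\section{Background and Preliminaries}\label{sec:background}

Throughout, $\ii$ is the imaginary unit, $\one=(1,\ldots,1)$, and $\Pi_\mu$ is a Poisson variable with mean $\mu$. We set
\[
\varphi(u)=e^u-1-u,\qquad H(u)=(1+u)\log(1+u)-u .
\]
The function $\varphi(u)/u^2$ is increasing. For $V,b,t>0$, we have
\begin{equation}\label{eq:legendre}
\sup_{\lambda>0}\left\{\lambda t-\frac{V}{b^2}\varphi(\lambda b)\right\}=\frac{V}{b^2}H\left(\frac{bt}{V}\right)\geq \frac{t^2}{2(V+bt/3)},
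\end{equation}
and the supremum is attained at $\lambda=b^{-1}\log(1+bt/V)$.

\subsection{Sampling schemes and Horvitz-Thompson estimation}

A sampling scheme on $\mathcal{I}_N=\{1,\ldots,N\}$ is the law $R_N$ of a random subset $S$. We write $\epsilon_i=\mathbb{I}\{i\in S\}$, $\pi_i=\EE[\epsilon_i]$, assumed positive, $\pi_{i,j}=\EE[\epsilon_i\epsilon_j]$, and
\[
c_{i,j}=\pi_i\pi_j-\pi_{i,j}\qquad (i\neq j).
\]
Each unit carries a real value $x_i$, and $y_i=x_i/\pi_i$ is its \textit{weighted value}. The total $S_N=\sum_i x_i$ is estimated without bias by $\HT=\sum_i y_i\epsilon_i$. Since the $x_i$'s are arbitrary, every linear statistic of the sample has this form. If $S$ has a fixed size $n$, the Sen-Yates-Grundy formula reads
\begin{equation}\label{eq:SYG}
V_N:=Var(\HT)=\sum_{i<j}c_{i,j}(y_i-y_j)^2 .
\end{equation}
We assume $V_N>0$, since otherwise $\HT=S_N$ almost surely.

\subsection{Conditional Poisson and strongly Rayleigh sampling}\label{subsec:SR}

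Let $p_1,\ldots,p_N\in]0,1[$ have an integer sum $n$. The \textit{rejective} scheme with canonical parameter $\mathbf{p}$ is the law of independent Bernoulli variables with means $p_i$, conditioned on their sum being $n$. Set $\HP=\sum_i\epsilon_ix_i/p_i$ and
\[
d_N=\sum_{i}p_i(1-p_i),\quad \theta_N=\frac{1}{d_N}\sum_i(1-p_i)x_i,\quad
\sigma_N^2=\sum_ip_i(1-p_i)\Big(\frac{x_i}{p_i}-\theta_N\Big)^2 .
\]
Theorem 4 of \cite{BC16} states that there are universal constants $C$ and $D$ such that, if $d_N\geq D$ and $\min\{d_N,\sum_i\pi_i(1-\pi_i)\}\geq1$, then
\begin{equation}\label{eq:BC}
\PP\{\HP-S_N>t\}\leq C\exp\left(-\frac{\sigma_N^2}{m_N^2}H\Big(\frac{m_Nt}{\sigma_N^2}\Big)\right),\qquad m_N=\max_j\frac{|x_j|}{p_j}.
\end{equation}
To pass from $\HP$ to $\HT$, the threshold is shifted there by $M_N=(6/d_N)\sum_i|x_i|/\pi_i$. For values of order one and nearly uniform weights, $M_N$ is of order $N^2/n^2$. It then exceeds the standard deviation when $n\ll N^{2/3}$.

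\begin{definition}[\cite{BBL}]
A scheme is strongly Rayleigh if its generating polynomial $g(z)=\EE[\prod_iz_i^{\epsilon_i}]$ does not vanish when $\operatorname{Im}z_i>0$ for all $i$.
\end{definition}

Rejective schemes are strongly Rayleigh. Indeed, with $w_i=p_i/(1-p_i)$, $g(z)$ is proportional to the derivative of order $N-n$ of $\zeta\mapsto\prod_i(\zeta+w_iz_i)$ at $0$, and the Gauss-Lucas theorem applies.

Let $R_N$ be strongly Rayleigh of fixed size $n$, so that $g$ is homogeneous of degree $n$. We use two immediate facts. First, for $h\in\RR^N$, the monic real polynomial $\zeta\mapsto g(\zeta\one+h)$ has only real roots. Second, for $z\in]0,\infty[^N$, the \textit{tilted} scheme, proportional to $R_N(s)\prod_{i\in s}z_i$, is again strongly Rayleigh and has the same support. Its inclusion probabilities are
\[
\pi_i(z)=z_i\,\partial_ig(z)/g(z).
\]

\section{Preliminary Results}\label{sec:prelim}

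In this section, $R_N$ is a strongly Rayleigh scheme of fixed size $n$.

\subsection{Inclusion probabilities under tilting}

The first lemma is the tangent inequality for $\partial_ig/g$. The convexity of this ratio is known from the theory of hyperbolic polynomials, see \cite{Guler} and \cite{BGLS}; for elementary symmetric functions it goes back to \cite{ML}. We include the short proof.

\begin{lemma}\label{lem:tangent}
We have $c_{i,j}\geq0$ for all $i\neq j$. Moreover, for all $i$ and $z\in]0,\infty[^N$,
\[
\pi_i(z)\geq\pi_i-\sum_{j\neq i}c_{i,j}\Big(\frac{z_j}{z_i}-1\Big).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $z_i=1$. Put $h=z-\one$ and $q=\partial_ig/g$. If all coordinates of $w$ lie in the open upper half-plane, then $\operatorname{Im}q(w)\leq0$. Indeed, $g$ is affine in $w_i$, so $q(w)$ equals either $0$ or $1/(w_i-\omega)$ with $\operatorname{Im}\omega\leq0$.

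Thus $\zeta\mapsto q(\zeta\one+h)$ is a real rational function that vanishes at infinity, has only real poles, and has a nonpositive imaginary part on the upper half-plane. Its poles are therefore simple, with positive residues:
\[
q(\zeta\one+h)=\sum_k\frac{\alpha_k}{\zeta+r_k},\qquad \alpha_k>0 .
\]
Since $g(h-r_k\one)=0$ and $g$ is positive on $]0,\infty[^N$, we have $r_k\geq\min_jh_j>-1$. As $q$ is homogeneous of degree $-1$,
\[
q(\one+uh)=\sum_k\frac{\alpha_k}{1+ur_k},\qquad 0\leq u\leq1 .
\]
This is a convex function of $u$. It equals $\pi_i$ at $0$ and $\pi_i(z)$ at $1$, and its derivative at $0$ is $\sum_{j\neq i}(\pi_{i,j}-\pi_i\pi_j)h_j$. The inequality follows. If $h$ is the $j$-th basis vector, then all $r_k\geq0$ and $c_{i,j}=\sum_k\alpha_kr_k\geq0$.
\end{proof}

\subsection{A bound for the characteristic function}

We use the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}. Let $Q$ be a real homogeneous polynomial of degree $n$ in three variables, with $Q(1,0,0)=1$, such that $Q(\cdot,s,s')$ has only real roots for all real $s,s'$. Then $Q(\zeta,s,s')=\det(\zeta I+sA+s'B)$ for some real symmetric $n\times n$ matrices $A$ and $B$.

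\begin{lemma}\label{lem:cf}
For all $a\in\RR^N$,
\[
\Big|\EE\big[e^{\ii\sum_ja_j\epsilon_j}\big]\Big|\leq\exp\Big(-\sum_{i<j}c_{i,j}\big(1-\cos(a_i-a_j)\big)\Big).
\]
In particular, if $\max_iy_i-\min_iy_i\leq1$, then $|\EE[e^{\ii\xi\HT}]|\leq e^{-V_N(1-\cos\xi)}$ for $|\xi|\leq2\pi$.
\end{lemma}

\begin{proof}
Let $u_j=\cos a_j$ and $v_j=\sin a_j$, and write $g(\zeta\one+su+s'v)=\det(\zeta I+sA+s'B)$. Comparing the terms of order $s^2$ in $\log g(\one+su)=\log\det(I+sA)$ gives
\[
\operatorname{tr}A^2=\Big(\sum_i\pi_iu_i\Big)^2-\sum_{i\neq j}\pi_{i,j}u_iu_j=\sum_i\pi_iu_i^2-\sum_{i<j}c_{i,j}(u_i-u_j)^2,
\]
where the last step uses \eqref{eq:SYG}. The same holds for $B$ and $v$. Set $M=A+\ii B$. Applying $s\leq e^{s-1}$ to the eigenvalues of $MM^*$, we get
\begin{align*}
|g(u+\ii v)|^2=\det(MM^*)&\leq\exp\big(\operatorname{tr}A^2+\operatorname{tr}B^2-n\big)\\
&=\exp\Big(-\sum_{i<j}c_{i,j}|e^{\ii a_i}-e^{\ii a_j}|^2\Big).
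\end{align*}
This is the first assertion. For the second, the concavity of the sine on $[0,\pi]$ gives $1-\cos(\xi d)\geq d^2(1-\cos\xi)$ when $0\leq d\leq1$ and $|\xi|\leq2\pi$, and we conclude by \eqref{eq:SYG}.
\end{proof}

\section{Main Results - Exponential Inequalities with the Exact Variance}\label{sec:main}

We now bound the upper tail of $\HT-S_N$. Changing the sign of the $x_i$'s gives the same bounds for the lower tail.

\begin{theorem}\label{thm:bennett}\textsc{(Bennett's inequality)}
Suppose that the scheme is rejective or, more generally, strongly Rayleigh of fixed size. Let $b\geq\max_iy_i-\min_iy_i$. Then, for all $\lambda\in\RR$,
\begin{equation}\label{eq:laplace}
\log\EE\big[e^{\lambda(\HT-S_N)}\big]\leq\sum_{i<j}(\pi_i\pi_j-\pi_{i,j})\,\varphi\big(|\lambda|\,|y_i-y_j|\big)\leq\frac{V_N}{b^2}\varphi(|\lambda|b).
\end{equation}
Consequently, for all $t>0$,
\begin{align*}
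\PP\{\HT-S_N\geq t\}&\leq\exp\left(-\frac{V_N}{b^2}H\Big(\frac{bt}{V_N}\Big)\right)\\
&\leq\exp\left(-\frac{t^2}{2(V_N+bt/3)}\right).
\end{align*}
\end{theorem}

For $\lambda\geq0$, the middle term of \eqref{eq:laplace} is the log-Laplace transform of the centered compound Poisson law with L\'evy measure $\sum_{i<j}c_{i,j}\delta_{|y_i-y_j|}$. By \eqref{eq:SYG}, this law has the same variance as $\HT$. This bound does not involve $b$, so a few outlying weighted values count only through their own coefficients $c_{i,j}$.

\begin{remark}\textsc{(SWOR)}
Let $\bar{x}$, $s^2$ and $r$ be the mean, variance and range of the population values, and let $\bar{x}_n$ be the mean of a simple random sample without replacement. Theorem \ref{thm:bennett} gives
\[
\PP\{\bar{x}_n-\bar{x}\geq t\}\leq\exp\left(-\frac{nt^2}{2\big(\frac{N-n}{N-1}s^2+rt/3\big)}\right).
\]
The finite population correction is exact, and there is no additional term as in \cite{BM} or \cite{Barber}.
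\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bennett}]
Put $a_i=\lambda y_i$ and, for $\min_ia_i\leq u\leq\max_ia_i$,
\[
F(u)=\log\EE\Big[\exp\sum_i\max\{a_i,u\}(\epsilon_i-\pi_i)\Big].
\]
Then $F(\min_ia_i)$ is the left-hand side of \eqref{eq:laplace}, and $F(\max_ia_i)=0$ because the size is fixed. The function $F$ is Lipschitz. If $u$ differs from all the $a_i$'s and $z_j=e^{\max\{a_j,u\}}$, then
\[
F'(u)=\sum_{i:\,a_i<u}\big(\pi_i(z)-\pi_i\big).
\]
When $a_i<u$, the ratio $z_j/z_i$ equals $e^{a_j-u}$ if $a_j>u$, and equals $1$ otherwise. Lemma \ref{lem:tangent} thus gives
\[
-F'(u)\leq\sum_{(i,j):\,a_i<u<a_j}c_{i,j}\,(e^{a_j-u}-1).
\]
Since $\int_{a_i}^{a_j}(e^{a_j-u}-1)\,du=\varphi(a_j-a_i)$, integration in $u$ proves the first inequality in \eqref{eq:laplace}. The second follows from $c_{i,j}\geq0$, the monotonicity of $\varphi(u)/u^2$ and \eqref{eq:SYG}. Markov's inequality and \eqref{eq:legendre} give the tail bounds.
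\end{proof}

\noindent\textbf{The missing factor.} Chernoff's method loses a factor comparable to the standardized deviation. The next theorem restores it, with a constant that is asymptotically the Gaussian one.

\begin{theorem}\label{thm:missing}\textsc{(Refined bound)}
There is a universal function $\gamma$ on $]0,\infty[$, with $\gamma\leq0.92$ and $\gamma(\kappa)\to1/\sqrt{2\pi}$ as $\kappa\to\infty$, such that, under the assumptions of Theorem \ref{thm:bennett} and for all $t>0$,
\[
\PP\{\HT-S_N\geq t\}\leq\gamma\Big(\frac{V_N+bt}{b^2}\Big)\,\frac{\sqrt{V_N+bt}}{t}\,\exp\left(-\frac{V_N}{b^2}H\Big(\frac{bt}{V_N}\Big)\right).
\]
\end{theorem}

\begin{proof}
We first introduce, for $v\geq0$,
\[
J(v)=\frac{1}{2\pi}\int_0^{2\pi}e^{-v(1-\cos\xi)}\,d\xi=e^{-v}\sum_{k\geq0}\frac{(v/2)^{2k}}{(k!)^2}.
\]
This function decreases from $J(0)=1$, and $\sqrt{v}J(v)\to1/\sqrt{2\pi}$ as $v\to\infty$ by Laplace's method. The maximum of $\sqrt{v}J(v)$ is the constant $0.4688\ldots$ of \cite{BCV}, and $e^vJ(v)$ is increasing. Hence, for $v,\Delta\geq0$,
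\begin{equation}\label{eq:J}
\sqrt{v}\,J(v)\leq0.469,\qquad e^{-\Delta}J(v)\leq J(v+\Delta).
\end{equation}
We also set, for $\tau\geq0$,
\[
\delta(\tau)=1-2\tau e^{-\tau}-e^{-2\tau}.
\]
We have $\delta(0)=0$ and $\delta'(\tau)=2e^{-\tau}\varphi(-\tau)>0$ for $\tau>0$.

The proof rests on two lemmas, both proved in the Appendix. The first bounds the factor left over by the Esscher transformation.

\begin{lemma}\label{lem:smooth}
Let $Y$ be a real random variable such that $|\EE[e^{\ii\xi Y}]|\leq e^{-v(1-\cos\xi)}$ for $|\xi|\leq2\pi$. Then, for all $\lambda>0$,
\[
\EE\big[e^{-\lambda Y}\mathbb{I}\{Y\geq0\}\big]\leq\frac{J(v)}{1-e^{-\lambda}}.
\]
\end{lemma}

The second shows that a small variance after tilting forces a gain in the exponent.

\begin{lemma}\label{lem:deficit}
Let $f$ be of class $C^3$ on $[0,\lambda]$, with $f(0)=f'(0)=0$, $f''>0$ and $|f'''|\leq f''$. Set $V=f''(0)$ and define $\tau$ by $f''(\lambda)=Ve^{\lambda-2\tau}$. Then $0\leq\tau\leq\lambda$ and
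\[
V\varphi(\lambda)-f(\lambda)\geq Ve^{\lambda}\delta(\tau).
\]
\end{lemma}

By scaling we may assume $b=1$. Let $\psi(\lambda)=\log\EE[e^{\lambda(\HT-S_N)}]$, and let $\EE_\lambda$ be the expectation under the scheme tilted by $z_i=e^{\lambda y_i}$. Under this scheme, $\sum_iy_i\epsilon_i$ has variance $\psi''(\lambda)>0$. Theorem \ref{thm:bennett}, applied to this scheme and this statistic, gives
\[
\psi(\lambda+u)-\psi(\lambda)-u\psi'(\lambda)\leq\psi''(\lambda)\varphi(|u|),\qquad u\in\RR .
\]
The terms of order $u^2$ cancel. Letting $u\to0$ from both sides, we obtain $|\psi'''|\leq\psi''$ on $\RR$.

Now take $\kappa=V_N+t$ and $\lambda=\log(\kappa/V_N)$, so that $1-e^{-\lambda}=t/\kappa$. With $Y=\HT-S_N-t$, Lemma \ref{lem:cf} for the tilted scheme and Lemma \ref{lem:smooth} give
\[
\PP\{Y\geq0\}=e^{\psi(\lambda)-\lambda t}\,\EE_\lambda\big[e^{-\lambda Y}\mathbb{I}\{Y\geq0\}\big]\leq e^{\psi(\lambda)-\lambda t}\,\frac{\kappa}{t}\,J(\psi''(\lambda)).
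\]
Write $\psi''(\lambda)=\kappa e^{-2\tau}$. By Lemma \ref{lem:deficit} and \eqref{eq:legendre}, we have $\tau\geq0$ and
\[
\psi(\lambda)-\lambda t\leq-V_NH(t/V_N)-\kappa\delta(\tau).
\]
The stated bound therefore holds with
\[
\gamma(\kappa)=\sqrt{\kappa}\,\sup_{\tau\geq0}e^{-\kappa\delta(\tau)}J(\kappa e^{-2\tau}).
\]
Since $\delta(\tau)+e^{-2\tau}=1-2\tau e^{-\tau}\geq1-2/e$, \eqref{eq:J} yields $\gamma\leq0.469/\sqrt{1-2/e}<0.92$. Finally, for any $\tau_0>0$,
\[
\sqrt{\kappa}J(\kappa)\leq\gamma(\kappa)\leq\max\big\{\sqrt{\kappa}J(\kappa e^{-2\tau_0}),\ \sqrt{\kappa}e^{-\kappa\delta(\tau_0)}\big\}.
\]
Letting $\kappa\to\infty$ and then $\tau_0\to0$ gives the limit.
\end{proof}

\noindent\textbf{Optimality.} We normalize the range to $1$. For $k>\mu>0$, let $T(\mu,k)$ be the supremum of $\PP\{\HT-S_N\geq k-\mu\}$ over all $N$, all strongly Rayleigh schemes of fixed size, and all values such that $\max_iy_i-\min_iy_i\leq1$ and $V_N\leq\mu$. The next result is an analogue, for dependent sampling, of the comparison with Poisson tails proved by Bentkus \cite{Bentkus}. Its proof is in the Appendix.

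\begin{theorem}\label{thm:extremal}\textsc{(Worst possible tail)}
For all $\mu>0$ and all integers $k>\mu$,
\[
\PP\{\Pi_\mu\geq k\}\leq T(\mu,k)\leq4.2\,\PP\{\Pi_\mu\geq k\}.
\]
Moreover, $T(\mu,k)/\PP\{\Pi_\mu\geq k\}\to1$ as $(k-\mu)/\sqrt{k}\to\infty$. The same assertions hold if the supremum is restricted to rejective schemes, or to \textsc{SWOR}.
\end{theorem}

The proof also shows that the limit $1/\sqrt{2\pi}$ in Theorem \ref{thm:missing} cannot be lowered.

\medskip

\noindent\textbf{Asymptotic variance.} The quantities $\HP$ and $\sigma_N^2$ can be computed from the canonical parameter alone, so a bound in these terms remains useful. We follow the approach of \cite{BC16}, which writes a conditional probability as a ratio, and control the numerator by Lemma \ref{lem:deficit}. The proof is in the Appendix.

\begin{theorem}\label{thm:canonical}\textsc{(Canonical weights)}
Suppose that the scheme is rejective with canonical parameter $\mathbf{p}$ and that $\sigma_N^2>0$. Let $\beta\geq\max_i|x_i/p_i-\theta_N|$. Then, for all $t>0$ and with no condition on $d_N$,
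\[
\PP\{\HP-S_N\geq t\}\leq\frac52\exp\left(-\frac{\sigma_N^2}{\beta^2}H\Big(\frac{\beta t}{\sigma_N^2}\Big)\right).
\]
\end{theorem}

Since $\theta_N$ is an average of the $x_i/p_i$, one may always take $\beta=2m_N$. If the $x_i$'s all have the same sign, one may take $\beta=m_N$, which gives \eqref{eq:BC} with $C=5/2$ and $D=0$.

\begin{remark}\textsc{(Values of both signs)}
The bound \eqref{eq:BC}, as stated in the preprint \cite{BC16}, does need a larger scale than $m_N$ when the signs differ. Take \textsc{SWOR} with $N=m^2$ and $n=m$, and let $x_i/p_i$ equal $1$ on $m$ units and $-1$ on the others. As $m\to\infty$, we have $d_N\to\infty$, $m_N=1$ and $\sigma_N^2\to4$, and $\HP-S_N$ converges in law to $2(\Pi_1-1)$. As $t\to\infty$, the logarithm of the tail of this limit is equivalent to $-(t/2)\log t$, whereas $-4H(t/4)\sim-t\log t$.
\end{remark}

\section{Extensions to more general sampling schemes}\label{sec:ext}

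Theorems \ref{thm:bennett} and \ref{thm:missing} apply directly to Rao-Sampford and Pareto sampling, which are strongly Rayleigh by \cite{BJ}. In \cite{BC16} these schemes are reached through their total variation distance to a rejective scheme, which adds an error term that does not decay with $t$. The theorems also apply to stratified schemes made of independent strongly Rayleigh schemes of fixed size, since generating polynomials multiply.

The size need not be fixed.

\begin{theorem}\label{thm:random}\textsc{(Random size)}
Suppose that the scheme is strongly Rayleigh, and let $V_N=Var(\HT)>0$. Let $b$ be the length of an interval containing $0$ and all the $y_i$'s. Then the tail bounds of Theorems \ref{thm:bennett} and \ref{thm:missing} hold and, for $\lambda\in\RR$,
\[
\log\EE\big[e^{\lambda(\HT-S_N)}\big]\leq\sum_{i<j}c_{i,j}\,\varphi(|\lambda|\,|y_i-y_j|)+\sum_iCov(\epsilon_i,\#S)\,\varphi(|\lambda y_i|).
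\]
\end{theorem}

\begin{proof}
Add $N$ fictitious units with value $0$, and complete $S$ by $N-\#S$ of them chosen uniformly at random. By Theorem 4.2 of \cite{BBL} (symmetric homogenization), the enlarged scheme is strongly Rayleigh. It has fixed size $N$ and leaves $\HT$ unchanged. For $i\leq N$, the sum of the $c_{i,j}$ over the fictitious units $j$ is $Cov(\epsilon_i,\#S)$. It remains to apply Theorems \ref{thm:bennett} and \ref{thm:missing}.
\end{proof}

Determinantal schemes with a Hermitian kernel are strongly Rayleigh \cite{BBL}. For them, Theorem 1 of \cite{BGST}, which extends \cite{BD}, gives a two-sided bound $2\exp(-t^2/(4AV_N))$ for $t\leq2AV_N/(3\max_i|y_i|)$, where $A$ is a universal constant. On a finite population, Theorem \ref{thm:random} gives the Gaussian constant in the exponent and covers all $t>0$.

\section{Conclusion}\label{sec:concl}

Under rejective sampling, and under every strongly Rayleigh scheme, the Horvitz-Thompson estimator satisfies Bennett's inequality with its own variance. For schemes of fixed size, its worst possible tail at the lattice points is the Poisson tail, up to a bounded factor that tends to $1$ for large standardized deviations.

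We do not claim that the constants $0.92$, $4.2$ and $5/2$ are the best possible. Nor do we determine the order of $T(\mu,k)$ when $k$ is not an integer and $k/\mu$ is large. In that case Theorem \ref{thm:extremal} and monotonicity only place it between $\PP\{\Pi_\mu\geq\lceil k\rceil\}$ and $4.2\,\PP\{\Pi_\mu\geq\lfloor k\rfloor\}$. We leave open whether the comparison with the Poisson law extends from exponential functions to the functions $u\mapsto\max\{u-s,0\}^2$, as it does for independent summands \cite{Bentkus}.

\section*{Appendix - Technical Proofs}

\subsection*{Proof of Lemma \ref{lem:smooth}}

We use the following result of Graham and Vaaler \cite{GV}. For $\lambda>0$, the function
\[
B(x)=\frac{\sin^2(\pi x)}{\pi^2}\left\{\frac{1}{x^2}+\sum_{k\geq1}e^{-\lambda k}\Big(\frac{1}{(x-k)^2}-\frac{\lambda}{x-k}+\frac{\lambda}{x}\Big)\right\}
\]
is entire of exponential type $2\pi$, is integrable on $\RR$, and satisfies
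\[
B(x)\geq e^{-\lambda x}\mathbb{I}\{x\geq0\}\quad(x\in\RR),\qquad\int_\RR B(x)\,dx=\frac{1}{1-e^{-\lambda}}.
\]
By the Paley-Wiener theorem, the continuous function $\widehat{B}(\xi)=\int B(x)e^{-\ii\xi x}dx$ vanishes for $|\xi|\geq2\pi$.

Fix $\xi\in]0,2\pi[$. By Poisson summation, for almost every $x$,
\[
\sum_{k\in\mathbb{Z}}B(x+k)=\widehat{B}(0),\qquad\sum_{k\in\mathbb{Z}}B(x+k)e^{-\ii\xi(x+k)}=\widehat{B}(\xi)+\widehat{B}(\xi-2\pi)e^{-2\pi\ii x}.
\]
Since $B\geq0$, the modulus of the last expression is at most $\widehat{B}(0)$, and by continuity this holds for every $x$. Choosing $x$ so as to align the two terms, we get
\[
|\widehat{B}(\xi)|+|\widehat{B}(\xi-2\pi)|\leq\widehat{B}(0).
\]
Fourier inversion and the periodicity of the cosine now give
\begin{align*}
\EE[B(Y)]&=\frac{1}{2\pi}\int_{-2\pi}^{2\pi}\widehat{B}(\xi)\,\EE[e^{\ii\xi Y}]\,d\xi\\
&\leq\frac{1}{2\pi}\int_0^{2\pi}\big(|\widehat{B}(\xi)|+|\widehat{B}(\xi-2\pi)|\big)e^{-v(1-\cos\xi)}\,d\xi\leq\widehat{B}(0)J(v).
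\end{align*}
This proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem:deficit}}

The function $\log f''$ is $1$-Lipschitz. Hence $0\leq\tau\leq\lambda$ and, for $0\leq s\leq\lambda$,
\[
f''(\lambda-s)\leq Ve^{\lambda}\min\{e^{-s},e^{s-2\tau}\}.
\]
By Taylor's formula,
\begin{align*}
V\varphi(\lambda)-f(\lambda)&=\int_0^\lambda s\big(Ve^{\lambda-s}-f''(\lambda-s)\big)\,ds\\
&\geq Ve^{\lambda}\int_0^\tau s\big(e^{-s}-e^{s-2\tau}\big)\,ds=Ve^{\lambda}\delta(\tau).
\end{align*}
This proves the lemma. \qed

\subsection*{Proof of Theorem \ref{thm:extremal}}

For the lower bound, take \textsc{SWOR} with $N=m^2$ and $n=m\geq\mu$. Let $y_i=1$ on $\lfloor\mu m\rfloor$ units and $y_i=0$ elsewhere. Then $\HT$ is hypergeometric, with $V_N\leq S_N\leq\mu$, and it converges in law to $\Pi_\mu$ as $m\to\infty$. Hence
\[
T(\mu,k)\geq\PP\{\HT\geq k\}\longrightarrow\PP\{\Pi_\mu\geq k\}.
\]

For the upper bound, put $t=k-\mu$ and $x=t/\sqrt{k}$. The quantity $VH(t/V)$ decreases with $V$, and $t\leq V_N+t\leq k$. Theorems \ref{thm:bennett} and \ref{thm:missing} with $b=1$ therefore give
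\begin{equation}\label{eq:upper}
T(\mu,k)\leq\min\Big\{1,\ \frac1x\sup_{\kappa\geq t}\gamma(\kappa)\Big\}\,e^{-\mu H(t/\mu)}.
\end{equation}
On the other hand, the substitution $u=\mu e^{-s}$ gives
\[
\PP\{\Pi_\mu\geq k\}=\int_0^\mu\frac{u^{k-1}e^{-u}}{(k-1)!}\,du=\frac{\mu^ke^{-\mu}}{(k-1)!}\int_0^\infty e^{-ts-\mu\varphi(-s)}\,ds.
\]
We have $\mu\varphi(-s)\leq ks^2/2$ and $k!\leq\sqrt{2\pi k}\,(k/e)^ke^{1/(12k)}$. With Mills' ratio $\mathcal{M}(x)=\int_0^\infty e^{-xs-s^2/2}ds$, it follows that
\begin{equation}\label{eq:lower}
\PP\{\Pi_\mu\geq k\}\geq\frac{e^{-1/(12k)}}{\sqrt{2\pi}}\,\mathcal{M}(x)\,e^{-\mu H(t/\mu)}.
\end{equation}
The function $\mathcal{M}$ is decreasing, while $x\mathcal{M}(x)=\int_0^\infty e^{-s-s^2/(2x^2)}ds$ increases to $1$. Thus $\min\{1,1/x\}/\mathcal{M}(x)\leq1/\mathcal{M}(1)$, and $\mathcal{M}(1)>0.655$. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\frac{T(\mu,k)}{\PP\{\Pi_\mu\geq k\}}\leq\frac{\sqrt{2\pi}\,e^{1/12}}{0.655}<4.2 .
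\]
If $x\to\infty$, then $k\geq t\geq x^2\to\infty$, so that $\sup_{\kappa\geq t}\gamma(\kappa)\to1/\sqrt{2\pi}$. The ratio of the right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} then tends to $1$. The lower bound used only \textsc{SWOR}, which gives the last assertion. \qed

\subsection*{Proof of Theorem \ref{thm:canonical}}

Let $\eta_1,\ldots,\eta_N$ be independent Bernoulli variables with means $p_i$, and let $K=\sum_i\eta_i$. Fix $\lambda>0$ and put $u_i=\lambda(x_i/p_i-\theta_N)$ and $v_i=p_i(1-p_i)$. Since $\sum_i(\epsilon_i-p_i)=0$,
\begin{equation}\label{eq:ratio}
\EE\big[e^{\lambda(\HP-S_N)}\big]=\frac{\EE\big[e^{\sum_iu_i(\eta_i-p_i)}\,\mathbb{I}\{K=n\}\big]}{\PP\{K=n\}}.
\end{equation}

We begin with the numerator. Let $\ell_i(u)=\log\EE[e^{u(\eta_i-p_i)}]$. After tilting by $e^{\sum_iu_i\eta_i}$, the $\eta_i$'s are independent Bernoulli variables with variances $\ell_i''(u_i)$. The characteristic function of a Bernoulli variable with variance $v$ has modulus
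\[
(1-2v(1-\cos\xi))^{1/2}\leq e^{-v(1-\cos\xi)}.
\]
By Fourier inversion, the numerator is thus at most $e^{\sum_i\ell_i(u_i)}J(\sum_i\ell_i''(u_i))$.

We have $|\ell_i'''|\leq\ell_i''$, so Lemma \ref{lem:deficit} applies on $[0,|u_i|]$ to $\ell_i$ or to $\ell_i(-\,\cdot)$, according to the sign of $u_i$. It shows that $\Delta_i=v_i\varphi(|u_i|)-\ell_i(u_i)$ is nonnegative and that, for some $\tau\in[0,|u_i|]$,
\[
\Delta_i+\ell_i''(u_i)\geq v_ie^{|u_i|}(1-2\tau e^{-\tau})\geq v_i(e^\tau-2\tau)\geq(2-2\log2)\,v_i\geq0.6\,v_i .
\]
By \eqref{eq:J}, the numerator of \eqref{eq:ratio} is at most
\[
J(0.6\,d_N)\exp\Big(\sum_iv_i\varphi(|u_i|)\Big)\leq J(0.6\,d_N)\exp\Big(\frac{\sigma_N^2}{\beta^2}\varphi(\lambda\beta)\Big).
\]

We turn to the denominator. When a sum of independent Bernoulli variables has an integer mean, this mean is a mode \cite{Darroch}. If $U$ is uniform on $[0,1]$ and independent of $K$, then $K+U$ has variance $d_N+1/12$ and a density bounded by $\PP\{K=n\}$. A density bounded by $\rho$ has variance at least $1/(12\rho^2)$. Hence $\PP\{K=n\}\geq(1+12d_N)^{-1/2}$.

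Finally, by \eqref{eq:J},
\[
(1+12d_N)\,J(0.6\,d_N)^2\leq1+20\times0.469^2<25/4 .
\]
So \eqref{eq:ratio} is at most $(5/2)\exp(\sigma_N^2\varphi(\lambda\beta)/\beta^2)$, and Markov's inequality together with \eqref{eq:legendre} completes the proof. \qed

\end{document}
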